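\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{Rm}{Remark}

\newcommand{\Mcc}{M^2(c_1)\times M^2(c_2)}

\begin{document}

\title{Constant angle surfaces through their two projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Dillen and Kowalczyk, of the surfaces in $\Mcc$ whose tangent planes make constant angles with the factors. The proof uses only the two metrics pulled back by the projections. It also supplies some surfaces that are missing from the original list. The totally geodesic surfaces are obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
Surfaces in Riemannian products have been studied intensively since the work of Rosenberg \cite{R} and of Meeks and Rosenberg \cite{MR} on minimal surfaces in $M^2\times\mathbb{R}$. The surfaces in $\mathbb{S}^2\times\mathbb{R}$ and $\mathbb{H}^2\times\mathbb{R}$ that make a constant angle with the vertical direction were determined in \cite{DFVV} and \cite{DM}. In a product $\Mcc$ of two space forms, not both flat, a surface has two angles, and Dillen and Kowalczyk \cite{DK} classified the surfaces for which both are constant. Their proof starts from the equations of Gauss, Codazzi and Ricci. It obtains some of the surfaces by integrating the formula of Gauss in a flat space of dimension $5$ or $6$, and the others from the existence and uniqueness theorem for submanifolds of products \cite{K}. We know of no other proof.

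Here we prove the classification with the intrinsic geometry of surfaces alone. The projections on the factors pull back two metrics, and constancy of the angles means that one is obtained from the other by stretching two orthogonal directions by constant factors. Prescribing the curvatures of these metrics gives two linear equations with constant coefficients for the two terms in the classical formula for the Gaussian curvature. Solving them yields the differential equations of \cite{DK}, and Minding's theorem yields existence and uniqueness. All the explicit surfaces come from geodesic parallel coordinates, for all signs of $c_1$ and $c_2$ at once. The statement of \cite[Theorem 6]{DK} turns out to need two amendments: a sign has to be allowed in its normal forms, and these forms are valid on an open dense subset. We prove the amended statement, together with a description that is valid at every point.

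When no angle is $0$ or $\frac\pi2$, the surface is locally the graph of a map with constant principal stretches. Graphs were used in this way for surfaces in $\mathbb{E}^4$ by Bayard, Di Scala, Osuna Castro and Ruiz-Hern\'andez \cite{BDOR}. The maps themselves were studied by Gevirtz \cite{G} in the plane, and by Chuaqui and Gevirtz \cite{CG} on Riemannian surfaces, through the geodesic curvatures of their principal lines. The system (\ref{S1}), (\ref{S2}) below is of that kind. This system, its first integrals and its link with the Sine-Gordon equation all appear in \cite{DK}; what is new is the way of deriving and integrating it. References to \cite{DK} are to the arXiv version.

\section{Preliminaries}
\subsection{Surfaces in $\Mcc$.}
Let $M^2(c)$ be the simply connected space form of curvature $c$, and assume that $c_1$ and $c_2$ are not both $0$. All maps are smooth and all surfaces are connected. For an immersion $\psi=(\psi_1,\psi_2):M^2\to\Mcc$, let $g_k$ be the pull-back of the metric of $M^2(c_k)$ by $\psi_k$. The induced metric is $g=g_1+g_2$. The tangential part $f$ of the product structure $F(X_1,X_2)=(X_1,-X_2)$ is the symmetric tensor given by
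\[
g(fX,Y)=g_1(X,Y)-g_2(X,Y).
\]
We call two immersions congruent if they differ by an isometry of each factor.

We use three classical facts about Riemannian surfaces, for which see \cite{dC}, \cite{Kuh} and \cite[Chapters 10 and 12]{L}.
\begin{itemize}
\item[(A)] Two transversal line fields are locally tangent to the coordinate lines of a chart. Near a point of a unit speed curve there are Fermi coordinates, in which the curve is $v=0$ and the metric is $\alpha^2du^2+dv^2$.
\item[(B)] For a metric $a^2du^2+b^2dv^2$ with $a,b>0$, the connection form of the frame $X_1=\partial_u/a$, $X_2=\partial_v/b$ and the Gaussian curvature are
\[
\langle\nabla X_1,X_2\rangle=-\frac{a_v}{b}\,du+\frac{b_u}{a}\,dv,\qquad
K=-\frac1{ab}\left[\Big(\frac{b_u}{a}\Big)_u+\Big(\frac{a_v}{b}\Big)_v\right].
\]
\item[(C)] (Minding's theorem.) A simply connected surface of constant curvature $c$ admits a local isometry into $M^2(c)$, which is unique up to an isometry of $M^2(c)$.
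\end{itemize}

\subsection{Curves in $M^2(c)$.}
We regard $M^2(c)$ as a sphere in $\mathbb{E}^3$, as the plane $\mathbb{E}^2$, or as a sheet of a hyperboloid in Minkowski space $\mathbb{R}^3_1$. Let $J$ be the rotation by $\frac\pi2$ in its tangent planes. A regular curve $\gamma$ has unit normal $N=J\gamma'/|\gamma'|$ and geodesic curvature $\kappa$, with $N'=-\kappa\gamma'$. Let $C_c$ and $S_c$ be the solutions of $y''=-cy$ with $C_c(0)=S_c'(0)=1$ and $C_c'(0)=S_c(0)=0$. The geodesics normal to $\gamma$ are given by
\[
P_\gamma(u,t)=C_c(t)\gamma(u)+S_c(t)N(u).
\]
In terms of the Euclidean and Lorentzian cross products $\times$ and $\boxtimes$, this reads
\begin{equation}\label{explicit}
P_\gamma=\begin{cases}
\cos(\sqrt c\,t)\,\gamma+\sin(\sqrt c\,t)\,\gamma\times\gamma'/|\gamma'|&\text{if }c>0,\\
\gamma+tN&\text{if }c=0,\\
\cosh(\sqrt{-c}\,t)\,\gamma+\sinh(\sqrt{-c}\,t)\,\gamma\boxtimes\gamma'/|\gamma'|&\text{if }c<0.
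\end{cases}
\end{equation}

\begin{Lem}\label{fermi}
For a constant $r\geq0$, the map $(u,v)\mapsto P_\gamma(u,rv)$ pulls back the metric of $M^2(c)$ to
\[
|\gamma'|^2\big(C_c(rv)-\kappa S_c(rv)\big)^2du^2+r^2dv^2 .
\]
Conversely, let $\phi$ be a map from a rectangle centered at the origin into $M^2(c)$ that pulls back the metric to $a^2du^2+r^2dv^2$, where $a>0$ and $r$ is a positive constant. Then, after composing $\phi$ with a reflection if necessary, $\phi(u,v)=P_\gamma(u,rv)$ with $\gamma=\phi(\cdot,0)$.
\end{Lem}
\begin{proof}
We have $\partial_uP_\gamma=(C_c-\kappa S_c)\gamma'$, and $\partial_tP_\gamma=-cS_c\gamma+C_cN$ is a unit vector orthogonal to $\gamma'$. This gives the first statement. In the second, $\phi$ is a local isometry, so by (B) the curves $\phi(u,\cdot)$ are geodesics. Their initial velocity is $\pm rN(u)$, and a reflection changes this sign.
\end{proof}

\section{Constant angle surfaces}
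Since $g_1$ and $g_2$ are positive semidefinite, the eigenvalues of $f$ can be written as $\cos(2\theta_1)$ and $\cos(2\theta_2)$ with $\theta_1,\theta_2\in[0,\frac\pi2]$. These are the angles between the tangent plane and the first factor.

\begin{defi}[\cite{DK}]
The immersion $\psi$ is a constant angle surface if $\theta_1$ and $\theta_2$ are constant.
\end{defi}

We do not order the angles, and we write $p_i=\cos\theta_i$ and $q_i=\sin\theta_i$. Interchanging the two factors interchanges $p_i$ and $q_i$.

\begin{Pro}\label{coord}
A map $\psi$ is an immersion with constant angles $\theta_1,\theta_2$ if and only if near each point there are coordinates $(u,v)$ and positive functions $\alpha,\beta$ such that
\begin{equation}\label{metrics}
g_1=p_1^2\alpha^2du^2+p_2^2\beta^2dv^2,\qquad g_2=q_1^2\alpha^2du^2+q_2^2\beta^2dv^2.
\end{equation}
If $\theta_1=\theta_2$, then any orthogonal coordinates have this property.
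\end{Pro}
\begin{proof}
By adding and subtracting, (\ref{metrics}) is equivalent to
\[
g=\alpha^2du^2+\beta^2dv^2,\qquad f\partial_u=\cos(2\theta_1)\partial_u,\qquad f\partial_v=\cos(2\theta_2)\partial_v .
\]
If the constant angles are different, the eigenspaces of $f$ form two smooth orthogonal line fields, and we apply (A). If they are equal, every tangent vector is an eigenvector.
\end{proof}

Local arguments will take place on a coordinate rectangle centered at the origin. By (B), the curvature of $g$ is $K_1+K_2$, where
\[
K_1=-\frac1{\alpha\beta}\Big(\frac{\beta_u}{\alpha}\Big)_u,\qquad
K_2=-\frac1{\alpha\beta}\Big(\frac{\alpha_v}{\beta}\Big)_v .
\]
The next proposition replaces all the compatibility equations.

\begin{Pro}\label{key}
If $\psi$ satisfies (\ref{metrics}), then
\begin{equation}\label{linear}
p_2^2K_1+p_1^2K_2=c_1p_1^2p_2^2,\qquad q_2^2K_1+q_1^2K_2=c_2q_1^2q_2^2,
\end{equation}
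and $g$ has constant curvature $c_1p_1^2p_2^2+c_2q_1^2q_2^2$. Conversely, let $\theta_1,\theta_2\in(0,\frac\pi2)$, and let $\alpha,\beta>0$ satisfy (\ref{linear}) on a simply connected domain. Then there is an immersion satisfying (\ref{metrics}), and it is unique up to congruence.
\end{Pro}
\begin{proof}
If $p_1p_2\neq0$, then (B) shows that $p_1^2\alpha^2du^2+p_2^2\beta^2dv^2$ has curvature $K_1/p_1^2+K_2/p_2^2$. So the first equation of (\ref{linear}) says exactly that this metric has curvature $c_1$. This is necessary for it to be the pull-back by a map $\psi_1$ into $M^2(c_1)$. By (C) it is also sufficient, and $\psi_1$ is unique up to an isometry.

If $p_1=0\neq p_2$, then $(\psi_1)_u=0$. Hence $p_2\beta=|(\psi_1)_v|$ does not depend on $u$, so $K_1=0$ and the first equation holds. The case $p_2=0\ne p_1$ is symmetric, and for $p_1=p_2=0$ the equation is trivial.

The same arguments apply to $\psi_2$ and the second equation. The sum of the two equations gives $K_1+K_2$.
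\end{proof}

\section{Existence results}
In this section $\theta_1$ and $\theta_2$ are different numbers in $(0,\frac\pi2)$. We put
\[
\Delta=p_2^2-p_1^2=p_2^2q_1^2-p_1^2q_2^2\neq0
\]
and use the constants of \cite[Proposition 9]{DK}:
\[
a_1=-\frac{p_1q_1}{\Delta},\quad a_2=\frac{p_2q_2}{\Delta},\quad
A_1=\Delta(c_1p_2^2-c_2q_2^2),\quad A_2=-\Delta(c_1p_1^2-c_2q_1^2).
\]
We consider the following system for functions $\alpha>0$, $\beta>0$, $\mu_1$ and $\mu_2$, in which $w_i=\mu_i^2+A_i$:
\begin{align}
\beta_u&=a_1\mu_1\alpha\beta,&(\mu_1)_u&=-a_1\alpha w_1,\label{S1}\\
\alpha_v&=a_2\mu_2\alpha\beta,&(\mu_2)_v&=-a_2\beta w_2.\label{S2}
\end{align}
Renumbering the angles, and interchanging $(u,\alpha)$ with $(v,\beta)$, interchanges (\ref{S1}) and (\ref{S2}).

\begin{Pro}\label{system}
Each solution of (\ref{S1}), (\ref{S2}) on a simply connected domain determines an immersion satisfying (\ref{metrics}), unique up to congruence. Every surface with constant angles $\theta_1,\theta_2$ arises in this way near each of its points.
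\end{Pro}
\begin{proof}
The linear system (\ref{linear}) has determinant $\Delta$, and its solution is $K_1=a_1^2A_1$, $K_2=a_2^2A_2$. Regard the first equation of (\ref{S1}) as the definition of $\mu_1$. Then
\[
K_1=-\frac{(a_1\mu_1\beta)_u}{\alpha\beta}=-\frac{a_1(\mu_1)_u}{\alpha}-a_1^2\mu_1^2,
\]
so $K_1=a_1^2A_1$ is the second equation of (\ref{S1}). Likewise $K_2=a_2^2A_2$ amounts to (\ref{S2}). Now apply Propositions \ref{coord} and \ref{key}.
\end{proof}

\begin{Pro}\label{normal}
Each of the following sets of conditions defines a solution of (\ref{S1}), (\ref{S2}).
\begin{itemize}
\item[(I)] $w_1w_2\neq0$, $\alpha=|w_2|^{-1/2}$, $\beta=|w_1|^{-1/2}$, and
\[
\frac{(\mu_1)_u}{w_1}=-\frac{a_1}{\sqrt{|w_2|}},\qquad\frac{(\mu_2)_v}{w_2}=-\frac{a_2}{\sqrt{|w_1|}}.
\]
\item[(II)] $A_1<0$, $\mu_1=\sqrt{-A_1}$, $w_2\neq0$, $\alpha=|w_2|^{-1/2}$, $\beta>0$, and
\[
\frac{\beta_u}{\beta}=a_1\sqrt{\frac{-A_1}{|w_2|}},\qquad\frac{(\mu_2)_v}{w_2}=-a_2\beta .
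\]
\item[(III)] $A_i<0$ and $\mu_i=\sqrt{-A_i}$ for $i=1,2$, $\alpha,\beta>0$, and
\[
\frac{\beta_u}{\beta}=a_1\sqrt{-A_1}\,\alpha,\qquad\frac{\alpha_v}{\alpha}=a_2\sqrt{-A_2}\,\beta .
\]
\end{itemize}
Conversely, near each point of an open dense subset, any solution satisfies $\beta_u=0$ or one of (I), (II), (III), after reparameterizing $u$ and $v$ separately and possibly renumbering the angles.
\end{Pro}
\begin{proof}
If $\beta=|w_1|^{-1/2}$, then $\beta_u/\beta=-\mu_1(\mu_1)_u/w_1$, so the second equation of (\ref{S1}) implies the first. If $\mu_1=\sqrt{-A_1}$, the second equation is trivial. The same holds for (\ref{S2}), and the first statement follows.

The points near which each $w_i$ vanishes either nowhere or identically form an open dense set. We work near such a point. By (\ref{S1}),
\[
(\beta^2w_1)_u=2a_1\mu_1\alpha\beta^2w_1-2a_1\mu_1\alpha\beta^2w_1=0.
\]
If $w_1\neq0$, we can therefore replace $v$ by $\int\beta\sqrt{|w_1|}\,dv$, after which $\beta=|w_1|^{-1/2}$. If $w_1=0$, then $\mu_1$ is one of the constants $\pm\sqrt{-A_1}$. If this constant is zero, then $\beta_u=0$; otherwise we make it positive, replacing $u$ by $-u$ if necessary. These changes do not affect $\alpha$ or $\mu_2$. So we can treat (\ref{S2}) independently in the same way, and the combinations of the outcomes are the stated cases.
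\end{proof}

Put $E=\alpha^2$ and $G=\beta^2$, and suppose that no $w_i$ is negative. Then (I), (II) and (III) are the hypotheses of Propositions 9, 10 and 11 of \cite{DK}. The surfaces there have the same $g$ and $f$ as ours, so by uniqueness they are the same surfaces. In \cite{DK} the second fundamental form $\sigma$ and the normal connection $\nabla^\perp$ are prescribed as well, by writing the following formulas in coordinates. For us they are a consequence, which the classification does not use.

\begin{Pro}\label{sigma}
For the immersion of Proposition \ref{system}, let $e_1=\partial_u/\alpha$ and $e_2=\partial_v/\beta$. There is an orthonormal normal frame $\xi_1,\xi_2$ such that $Fe_i=\cos(2\theta_i)e_i+\sin(2\theta_i)\xi_i$ and
\begin{gather*}
\sigma(e_1,e_1)=\mu_2\xi_2,\qquad\sigma(e_1,e_2)=0,\qquad\sigma(e_2,e_2)=\mu_1\xi_1,\\
\langle\nabla^\perp\xi_1,\xi_2\rangle=a_1\mu_2\alpha\,du-a_2\mu_1\beta\,dv.
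\end{gather*}
\end{Pro}
\begin{proof}
By (\ref{metrics}), $e_i=(p_iX_i,q_iY_i)$ for orthonormal frames $X_1,X_2$ along $\psi_1$ and $Y_1,Y_2$ along $\psi_2$. Take $\xi_i=(q_iX_i,-p_iY_i)$; the formula for $Fe_i$ is then immediate. By (B), (\ref{S1}) and (\ref{S2}), the connection forms $\rho=\langle\nabla X_1,X_2\rangle$ and $\tau=\langle\nabla Y_1,Y_2\rangle$ are given by
\[
-\Delta\rho=p_1q_2\mu_2\alpha\,du+q_1p_2\mu_1\beta\,dv,\qquad
-\Delta\tau=q_1p_2\mu_2\alpha\,du+p_1q_2\mu_1\beta\,dv .
\]
Hence the product connection $\widetilde\nabla$ satisfies $\langle\widetilde\nabla e_i,\xi_i\rangle=0$ and
\begin{align*}
\langle\widetilde\nabla e_1,\xi_2\rangle&=p_1q_2\rho-q_1p_2\tau=\mu_2\alpha\,du,\\
\langle\widetilde\nabla e_2,\xi_1\rangle&=p_1q_2\tau-q_1p_2\rho=\mu_1\beta\,dv,\\
\langle\widetilde\nabla\xi_1,\xi_2\rangle&=q_1q_2\rho+p_1p_2\tau=a_1\mu_2\alpha\,du-a_2\mu_1\beta\,dv.\qedhere
\end{align*}
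\end{proof}

\subsection{The Sine-Gordon equation and the sign of $w_i$}\label{signs}
If $A_1,A_2>0$, the substitution $\mu_i=\sqrt{A_i}\cot\varphi_i$ with $\varphi_i\in(0,\pi)$ turns (I) into
\[
(\varphi_1)_u=a_1\sqrt{A_1/A_2}\,\sin\varphi_2,\qquad(\varphi_2)_v=a_2\sqrt{A_2/A_1}\,\sin\varphi_1 .
\]
As observed in \cite{DK}, this is a B\"acklund transformation between the solutions $\varphi_1\pm\varphi_2$ of $\varphi_{uv}=a_1a_2\sin\varphi$.

If $A_i<0$, then $w_i$ can be negative. This case is lost in Cases 3.a and 3.b of the proof of \cite[Theorem 6]{DK}, where the nonzero first integrals $\beta^2w_1$ and $\alpha^2w_2$ are normalized to $1$. To see that it occurs, take $c_1=-1$, $c_2=0$ and $\theta_1>\theta_2$, so that $A_1=-\Delta p_2^2<0$. The line $u+v=0$ is noncharacteristic for (\ref{S1}), (\ref{S2}). By the Cauchy--Kovalevskaya theorem there is a solution near the origin with
\[
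\alpha=\beta=\mu_2=1,\qquad\mu_1=\sqrt{-A_1}+u\qquad\text{on }u+v=0 .
\]
The function $w_1$ changes sign at the origin, and by Proposition \ref{sigma} it equals the invariant $|\sigma(e_2,e_2)|^2+A_1$. The part of the surface where $w_1<0$ is therefore not given by Propositions 9--11 of \cite{DK}. It is not in the first family of \cite[Theorem 6]{DK} either, since that family requires $c_1c_2>0$. Moreover, none of (I), (II), (III) holds on a whole neighborhood of the origin. So both amendments mentioned in the introduction are necessary.

\section{Main Theorems}
We can now classify the constant angle surfaces. Each parameterization below is restricted to the set where it is an immersion. We begin with the case where an angle is $0$ or $\frac\pi2$, which is Theorems 4 and 5 of \cite{DK} together with the limiting cases.

\begin{Th}\label{boundary}
\begin{enumerate}
\item Let $\theta\in[0,\frac\pi2)$. A surface in $\Mcc$ has constant angles $\frac\pi2$ and $\theta$ if and only if, near each point, it is congruent to
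\begin{equation}\label{b1}
\psi(u,v)=\big(\gamma_1(v),P_{\gamma_2}(u,v\sin\theta)\big),
\end{equation}
where $\gamma_1$ is a curve of speed $\cos\theta$ in $M^2(c_1)$ and $\gamma_2$ is a unit speed curve in $M^2(c_2)$.
\item Let $\theta\in(0,\frac\pi2]$. A surface has constant angles $0$ and $\theta$ if and only if, near each point, it is congruent to
\begin{equation}\label{b2}
\psi(u,v)=\big(P_{\gamma_1}(v,u\cos\theta),\gamma_2(u)\big),
\end{equation}
where $\gamma_1$ is a unit speed curve in $M^2(c_1)$ and $\gamma_2$ is a curve of speed $\sin\theta$ in $M^2(c_2)$.
\item Both angles are $0$, respectively $\frac\pi2$, if and only if the surface is an open part of a slice $M^2(c_1)\times\{x_2\}$, respectively $\{x_1\}\times M^2(c_2)$.
\end{enumerate}
\end{Th}
\begin{proof}
By Lemma \ref{fermi}, the map (\ref{b1}) satisfies (\ref{metrics}) with $\theta_1=\frac\pi2$, $\theta_2=\theta$ and $\beta=1$. Conversely, suppose that (\ref{metrics}) holds with these angles. Since $p_1=0$, we have $\psi_1=\gamma_1(v)$ and $\beta\cos\theta=|\gamma_1'(v)|$. After reparameterizing $v$ and $u$, we may assume that $\beta=1$ and $\alpha(u,0)=1$. Then $g_2=\alpha^2du^2+\sin^2\theta\,dv^2$. If $\theta>0$, Lemma \ref{fermi} gives (\ref{b1}). If $\theta=0$, then $\psi_2=\gamma_2(u)$, which is again (\ref{b1}).

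Part (2) follows by interchanging the factors. In part (3), the condition on the angles means that $g_2=0$, respectively $g_1=0$, that is, that one projection is constant.
\end{proof}

Inserting (\ref{explicit}) gives the formulas of \cite{DK}. For a flat factor, two forms of $P_\gamma$ are listed there. The first is $(u,t)$, for a straight line. The second is for $\kappa\neq0$, when one can choose the parameter so that $N(u)=(\cos u,\sin u)$ and $\gamma'(u)$ is a multiple of $(-\sin u,\cos u)$.

The remaining case is \cite[Theorem 6]{DK}, with the two amendments.

\begin{Th}\label{interior}
Let $\theta_1,\theta_2\in(0,\frac\pi2)$. The following surfaces in $\Mcc$ have constant angles $\theta_1$ and $\theta_2$.
\begin{enumerate}
\item If $c_1c_2>0$ and $\cos^2\theta_2=\frac{c_2}{c_1+c_2}$, the surfaces
\begin{equation}\label{ruled}
\psi(u,v)=\big(P_{\gamma_1}(u,v\cos\theta_2),P_{\gamma_2}(u,v\sin\theta_2)\big),
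\end{equation}
where $\gamma_1$ and $\gamma_2$ are curves in $M^2(c_1)$ and $M^2(c_2)$ of speeds $\cos\theta_1$ and $\sin\theta_1$, whose geodesic curvatures satisfy $\kappa_1/\sqrt{|c_1|}=\kappa_2/\sqrt{|c_2|}$.
\item If $\theta_1\neq\theta_2$, the surfaces that Proposition \ref{system} associates with the solutions of (I), (II) and (III).
\end{enumerate}
Conversely, consider a surface with constant angles $\theta_1$ and $\theta_2$. If $\theta_1=\theta_2$, it is congruent near every point to a surface in (1). If $\theta_1\ne\theta_2$, it is given near every point by Proposition \ref{system}; near every point of an open dense subset it is congruent to a surface in (1) or (2), after renumbering the angles if necessary.
\end{Th}
\begin{proof}
Let $\gamma_1$ and $\gamma_2$ be any curves of speeds $p_1$ and $q_1$. By Lemma \ref{fermi}, the map (\ref{ruled}) has
\[
g_1=p_1^2j_1^2du^2+p_2^2dv^2,\qquad g_2=q_1^2j_2^2du^2+q_2^2dv^2,
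\]
where
\[
j_1=C_{c_1}(p_2v)-\kappa_1S_{c_1}(p_2v),\qquad j_2=C_{c_2}(q_2v)-\kappa_2S_{c_2}(q_2v).
\]
These functions satisfy $(j_1)_{vv}=-c_1p_2^2j_1$ and $(j_2)_{vv}=-c_2q_2^2j_2$. At $v=0$ both equal $1$, and their $v$-derivatives are $-p_2\kappa_1$ and $-q_2\kappa_2$. So $j_1=j_2$ near $v=0$ if and only if
\begin{equation}\label{match}
c_1p_2^2=c_2q_2^2,\qquad p_2\kappa_1=q_2\kappa_2,
\end{equation}
and then $j_1=j_2$ everywhere. As $c_1$ and $c_2$ are not both $0$, the equations (\ref{match}) are exactly the conditions in (1). Hence the surfaces in (1) satisfy (\ref{metrics}), with $\alpha=|j_1|$ and $\beta=1$. Those in (2) satisfy (\ref{metrics}) by Propositions \ref{system} and \ref{normal}.

Conversely, suppose first that (\ref{metrics}) holds with $\beta_u=0$. We reparameterize so that $\beta=1$ and $\alpha(u,0)=1$. Lemma \ref{fermi}, applied to $\psi_1$ and to $\psi_2$, shows that $\psi$ is congruent to a map (\ref{ruled}) with $j_1=\alpha=j_2$. So (\ref{match}) holds, and the surface is in (1). If $\theta_1=\theta_2$, this applies near every point, because we may use Fermi coordinates in Proposition \ref{coord}. If $\theta_1\neq\theta_2$, then Proposition \ref{system} applies near every point. By Proposition \ref{normal}, near each point of an open dense subset either $\beta_u=0$ or the surface is in (2).
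\end{proof}

In (1) we have $\sqrt{|c_1|}\cos\theta_2=\sqrt{|c_2|}\sin\theta_2=\sqrt{|c_1c_2/(c_1+c_2)|}$. So (\ref{explicit}) turns (\ref{ruled}) into the two parameterizations of \cite[Theorem 6]{DK}, with the names of $u$ and $v$ interchanged. Finally we deduce \cite[Theorem 7]{DK}.

\begin{Th}\label{geodesic}
A surface in $\Mcc$ is totally geodesic if and only if it is locally congruent to one of the following:
\begin{enumerate}
\item a surface in Theorem \ref{interior}(1) for which $\theta_1=\theta_2$ and $\gamma_1,\gamma_2$ are geodesics;
\item a product of two geodesics;
\item a slice $M^2(c_1)\times\{x_2\}$ or $\{x_1\}\times M^2(c_2)$;
\item $(\gamma_1(v),u,v\sin\theta)$ if $c_2=0$, or $(u\cos\theta,v,\gamma_2(u))$ if $c_1=0$, where $\theta\in(0,\frac\pi2)$ and $\gamma_1,\gamma_2$ are geodesics of speeds $\cos\theta$ and $\sin\theta$.
\end{enumerate}
\end{Th}
\begin{proof}
In (1) and (3) each projection is a homothety or a constant. In (2) and (4) we have $g=du^2+dv^2$, and each projection sends straight lines to geodesics, possibly constant. So in all cases $\psi$ sends geodesics to geodesics.

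Conversely, let $\psi$ be totally geodesic. A parallel field along a curve in $M^2$ is parallel in the product, so its two components have constant length. Hence $g_1$, $g_2$ and $f$ are parallel, and the angles are constant. If the angles are equal, we obtain (3) from Theorem \ref{boundary}, or (1) by taking Fermi coordinates along a geodesic in the proof of Theorem \ref{interior}.

If they are different, the unit eigenvector fields of $f$ are parallel, so we can take $\alpha=\beta=1$. Then (\ref{linear}) gives $c_1p_1^2p_2^2=c_2q_1^2q_2^2=0$, and some angle is $0$ or $\frac\pi2$. By symmetry we may assume that $\theta_1=\frac\pi2$, so that $c_2q_2^2=0$. The surface is given by (\ref{b1}), and $\gamma_1,\gamma_2$ are geodesics because the coordinate lines are. We obtain (2) if $q_2=0$, and (4) otherwise.
\end{proof}

\begin{Rm}
As noted in \cite{DK}, the case $c_1=c_2=2$ of Theorem \ref{geodesic} goes back to Chen and Lue \cite{CL}. Mendon\c{c}a and Tojeiro \cite{MT} have classified, more generally, the submanifolds with parallel second fundamental form in a product of two space forms of any dimensions.
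\end{Rm}

\end{document}
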